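\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\Side}{\mathsf{Side}}
\newcommand{\Surv}{\mathsf{Surv}}

\begin{document}

\title[Sharpness and continuity of an epidemic phase transition]{Sharpness and Continuity of the Epidemic Phase Transition on Independent Random Walks}
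\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infection spreads in a Poisson system of independent random walks on $\Z^d$ with density $\rho$. It passes at once between particles on a common site, and an isolated particle heals at rate $\delta\in[0,\infty]$. Baldasso, Hil\'ario and Ornelas proved, for this and other zero-range environments, that there is a non-trivial critical density $\rho_c(\delta)$. They conjectured that $\rho_c(\delta)\to\rho_c(\infty)$ as $\delta\to\infty$. We prove the conjecture for independent walks, in every dimension. More generally, we show that $\rho_c$ is continuous on $[0,\infty]$, so that a non-trivial critical healing rate exists at every density below $\rho_c(\infty)$. We also show that the transition is sharp: below $\rho_c(\delta)$ the extinction time has a stretched exponential tail. These results follow from a finite-size criterion that is uniform in $\delta$.
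\end{abstract}

\maketitle

\section{Introduction}

Kesten and Sidoravicius~\cite{KS05,KS06,KS08} developed a theory of infections carried by a population of random walkers. In~\cite{KS06} they allowed particles to recover, and found a phase transition in the recovery rate when transmission occurs only at jump times. They left open the case of instantaneous transmission. It was taken up by Baldasso and Stauffer~\cite{BS}, and recently by Baldasso, Hil\'ario and Ornelas~\cite{BHO}, who let the population evolve as a zero-range process with rate function $g$.

Here we study the model of~\cite{BHO} with $g(k)=k$, which is the environment of Kesten and Sidoravicius. At time zero, the sites of $\Z^d$, $d\ge1$, hold independent Poisson numbers of particles with mean $\rho$. The particles perform independent simple random walks of rate one, and those starting at the origin are infected. A healthy particle is infected as soon as it shares a site with an infected one. An infected particle that is alone at its site heals at rate $\delta\in[0,\infty]$, where $\delta=\infty$ means at once. Let $\theta_t(\rho,\delta)$ be the probability that some particle is infected at time $t$, and set
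\[
\theta(\rho,\delta)=\lim_{t\to\infty}\theta_t(\rho,\delta),\qquad
\rho_c(\delta)=\inf\{\rho>0:\theta(\rho,\delta)>0\}.
\]

By~\cite[Theorems 1.3 and 1.5]{BHO}, one has $0<\rho_c(\delta)<\infty$ for all $\delta\in(0,\infty]$, and there is a non-trivial critical healing rate at every density below
\[
\rho_c(\infty-)=\sup_{\delta<\infty}\rho_c(\delta).
\]
This leaves room for an interval of densities at which the infection survives for every finite $\delta$ but dies out for $\delta=\infty$. The authors of~\cite{BHO} conjecture that there is no such interval (their Problem 7.2), and ask whether the critical curve is continuous (part of their Problem 7.1). Our first theorem answers both questions for independent walks.

\begin{theorem}\label{thm:cont}
The function $\delta\mapsto\rho_c(\delta)$ is continuous on $[0,\infty]$. In particular, $\rho_c(\infty-)=\rho_c(\infty)$.
\end{theorem}

The phase transition in the healing rate therefore extends to all densities below $\rho_c(\infty)$. No larger open interval is possible, because above $\rho_c(\infty)$ the infection survives for every $\delta$.

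\begin{theorem}\label{thm:delta}
For each $\rho\in(0,\rho_c(\infty))$ there is $\delta_c(\rho)\in(0,\infty)$ such that $\theta(\rho,\delta)>0$ for $\delta<\delta_c(\rho)$ and $\theta(\rho,\delta)=0$ for $\delta>\delta_c(\rho)$. The function $\delta_c$ is strictly increasing on this interval.
\end{theorem}

Next, extinction is fast throughout the subcritical phase.

\begin{theorem}\label{thm:sharp}
If $\delta\in(0,\infty]$ and $\rho<\rho_c(\delta)$, then $\theta_t(\rho,\delta)\le\exp\{-t^{1/(8d+24)}\}$ for all sufficiently large $t$.
\end{theorem}

All three results come from the following criterion. It says that, up to a small change of density, the phase can be read off from the probability of surviving until one large time.

\begin{theorem}[Finite-size criterion]\label{thm:criterion}
Let $A=8d(d+3)+5$ and $0<\rho_-<\rho_+<\infty$. There is $n_0$ such that the following holds for all $n\ge n_0$, $\rho\in[\rho_-,\rho_+]$ and $\delta\in[0,\infty]$.
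\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\theta_n(\rho,\delta)<(\log n)^{-A}$, then for all sufficiently large $t$,
\[
\theta_t\Big(\rho-\frac{6}{\log\log n},\delta\Big)\le\exp\{-t^{1/(8d+24)}\}.
\]
\item If $\theta_n(\rho,\delta)\ge(\log n)^{-A}$, then
\[
\theta\Big(\rho+\frac{6}{\log\log n},\delta\Big)\ge\frac12\,\theta_n(\rho,\delta).
\]
\end{enumerate}
\end{theorem}

A change of time extends these statements to every linear $g$. We do not treat the non-linear rate functions allowed in~\cite{BHO}, and for them the conjecture remains open. Our proofs do not use the results of~\cite{BHO}.

\subsection{Motivation and background}

Earlier results on this model concern extreme values of the parameters. For small healing rates, survival was proved in~\cite{KS06} and local survival in~\cite{BS}. Survival at high density for all healing rates is due to~\cite{BS}, and extinction at low density to~\cite{BHO}. Gracar~\cite{Gra} has since proved results of a similar nature for Brownian particles. To our knowledge, neither sharpness nor continuity of the critical curve was known in any dimension.

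For the contact process, Bezuidenhout and Grimmett~\cite{BG} characterized survival by a finite-size condition. For sharpness in additive particle systems, see the recent work~\cite{CS}. The difficulty here is that particles are conserved. Correlations decay polynomially, and a single particle may help the infection at many distant times.

We borrow several ideas. Comparison with a finite-range model, at the cost of a small change of parameter, was used by Duminil-Copin, Goswami, Rodriguez and Severo~\cite{DGRS} for the Gaussian free field, and by Conchon-Kerjan, Kious and Rodriguez~\cite{CKR} for a random walk on the exclusion process. Our coupling is a variant of the matching couplings of Baldasso and Teixeira~\cite{BT18,BT20} and of~\cite{BHO}; see also~\cite{PSSS}. The principle that slow decay at one parameter gives fast decay at a smaller one goes back to Menshikov~\cite{Men}, and our version is in the spirit of~\cite{DRT,Van}. The balance between the top and the sides of a box, and the steering, are adapted from~\cite{BG}.

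\subsection{Sketch of the proofs}

Up to time $n^3$, we compare the process with a \emph{renewed system} in which each particle lives for a time polylogarithmic in $n$. This system defines an oriented percolation model with finite range of dependence.

\emph{Theorem~\ref{thm:criterion}(a):} In the renewed system, one extra particle raises the conditional expected lifetime of the infection by at most a polylogarithmic multiple of the mean lifetime. If the mean lifetime is small, an exponential inequality shows that long survival is very unlikely at a slightly lower density. A renormalization carries this bound to all larger times.

\emph{Theorem~\ref{thm:criterion}(b):} The hypothesis forces the survival probability to be almost constant between some time $\ell$ and a much larger time $T$. An infection that has lasted until $\ell$ is then very likely to last until $T$. We use such infections as seeds, in place of the fully infected boxes of~\cite{BG}, which would be too expensive to create. We show that every long infection path gives rise to seeds, although its environment has been revealed, and that a long-lived infection cannot stay in a narrow tube. A block construction then shows that survival until time $n$ almost implies survival until time $n^2$ at a slightly higher density. We iterate this statement.

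\subsection*{About constants}
The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $d$ and on a fixed compact range of densities, and never on $\delta$ or $n$. We usually drop $\delta$ from the notation.

\section{The particle system and the infection process}

This section defines the infection through paths and collects the standard facts we need. We write $|x|$ for the supremum norm and $\|x\|$ for the Euclidean norm. Let $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$ and $B_r=B(0,r)$.

\subsection{Healing marks and infection paths}

A particle is driven by a \emph{clock}. This consists of the jumps of a rate-one simple random walk and an independent Poisson process of \emph{healing marks} with rate $\delta$. For $\delta=\infty$, every instant is a mark. A \emph{Poisson system of density $\alpha$} starts with independent Poisson$(\alpha)$ numbers of particles at the sites, all with independent clocks. It is a Poisson point process of marked trajectories, and it is stationary and reversible.

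\begin{definition}[Infection path]
An \emph{infection path} for a set of particles is a c\`adl\`ag function $\gamma$ from a time interval to $\Z^d$ such that:
\begin{enumerate}[label=(\roman*)]
\item each jump of $\gamma$ is made at the same time by some particle;
\item at each time $t$, the site $\gamma(t)$ holds either at least two particles, or exactly one particle with no mark at $t$.
\end{enumerate}
\end{definition}

Thus $\theta_t(\rho)$ is the probability that a Poisson system of density $\rho$ has an infection path on $[0,t]$ starting at the origin. In~\cite{BHO} the marks are attached to sites. The law of the infection is the same: given the trajectories, in both constructions the marks that fall on isolated particles form a Poisson process of rate $\delta$.

\begin{remark}[Monotonicity]\label{rem:mono}
Suppose that, at all times, the particles of one system in some region are matched with distinct particles of a second system that have the same positions, jumps and marks. Then every infection path of the first system in that region is an infection path of the second. In particular, $\theta_t$ is non-decreasing in $\rho$. It is also non-increasing in $\delta$ and in $t$.
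\end{remark}

\subsection{Preliminary bounds}

The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[Speed bound]\label{lem:speed}
For all large $t$, uniformly in $\delta$ and in bounded $\rho$, the probability that some infection path started at the origin at time $0$ leaves $B_{t^4}$ by time $t$ is at most $e^{-t}$.
\end{lemma}

\begin{lemma}[Continuity at finite times]\label{lem:cont}
For fixed $\rho$ and $t>0$, the function $\delta\mapsto\theta_t(\rho,\delta)$ is continuous on $[0,\infty]$.
\end{lemma}

We also use two classical results. An event is \emph{increasing} if it is preserved when particles are added.

\begin{proposition}[Harris--FKG inequality {\cite[Theorem 20.4]{LP}}]\label{prop:fkg}
If $E_1,\dots,E_k$ are increasing events for a Poisson process, then $\P(\bigcap_iE_i^c)\ge\prod_i\P(E_i^c)$.
\end{proposition}

\begin{proposition}[Oriented percolation {\cite[Theorem 4.1]{Dur}}]\label{prop:op}
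Let $Y_{i,j}\in\{0,1\}$ be random variables indexed by $i\in\Z$ and $j\ge0$ with $i+j$ even. Suppose that any $k$ of them, with indices at mutual distance greater than $L$, all vanish with probability at most $p^k$. Then, with probability at least $1-Cp^c$, there is a sequence $(i_j)_{j\ge0}$ with $i_0=0$, $|i_{j+1}-i_j|=1$ and $Y_{i_j,j}=1$ for all $j$. Here $c,C>0$ depend only on $L$.
\end{proposition}

\section{Decoupling and finite-range approximation}

We first describe a coupling that places a sparse system of particles inside a denser one. We then use it to compare the infection with an oriented percolation model.

\subsection{The boarding coupling}

Fix an odd integer $b\ge3$. Tile $\Z^d$ with cubes of side $b$ centered at the points of $b\Z^d$, and split $[0,b^{d+3}]$ into $b^{d+1}$ \emph{rounds} of length $b^2$. Consider two families of particles, called \emph{carriers} and \emph{riders}. Carriers move with their own independent clocks. At time $0$ all riders are \emph{waiting}.

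At the start of each round, in each cube, assign as many waiting riders as possible to distinct carriers that have no passenger. A waiting rider uses a clock that is used by no other rider and by no carrier. Unless stated otherwise, this is a private clock. If it meets its assigned carrier during the round, it \emph{boards}, and from then on it uses the clock of that carrier.

The choice of clocks is predictable, and distinct riders always use distinct clocks. Hence the riders move and receive marks as independent particles, independently of everything that is known at time $0$.

\begin{lemma}[Boarding]\label{lem:board}
Let $0<\alpha<\beta\le C$ and $b^{d+3}\le t\le\sqrt r$. Suppose that the riders form a Poisson system of density $\alpha$. The carriers may start from any configuration. Let $\mathcal D$ be the event that, at the start of every round, every cube meeting $B_{3r}$ holds at least $\frac{\alpha+\beta}2b^d$ carriers. Put
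\[
\Delta=Cr^{d+1}\exp\big\{-cb\min\{1,(\beta-\alpha)^2/\beta\}\big\}.
\]
The probability that $\mathcal D$ occurs and some rider that visits $B_r$ during $[0,t]$ has not boarded by time $b^{d+3}$ is at most $\Delta$. If the carriers form a Poisson system of density $\beta$, then also $\P(\mathcal D^c)\le\Delta$.
\end{lemma}

\begin{proof}
There are at most $r$ rounds and $Cr^d$ relevant cubes. The Chernoff bound for Poisson variables gives the last claim. It also shows that, up to an error of the form $\Delta$, each of these cubes holds at most $\frac{\alpha+\beta}2b^d$ riders at the start of every round. A rider on board is at the same site as its carrier. So in a cube with at least as many carriers as riders, every waiting rider is assigned.

A particle makes $u\ge r$ jumps in time $t$ with probability at most $(et/u)^u\le e^{-u}$. Hence, up to an error $Cr^de^{-r}$, the riders that visit $B_r$ during $[0,t]$ start in $B_{2r}$ and stay in $B_{3r}$.

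An assigned rider and its carrier start the round in the same cube and move independently until they meet. By the local central limit theorem they meet during the round with conditional probability at least $cb^{-d}$. The probability that a given rider is assigned in every round and never boards is thus at most $(1-cb^{-d})^{b^{d+1}}\le e^{-cb}$. Sum over the riders starting in $B_{2r}$.
\end{proof}

\subsection{The renewed system}

From now until the end of Section~\ref{sec:contagion}, densities range over a fixed compact subset of $(0,\infty)$, and $n$ is large. Set
\[
\lambda=\log n,\qquad \eps=(\log\lambda)^{-2},\qquad M=\lceil(\log\lambda)^3\rceil .
\]
Let $b_0$ and $b_1$ be the smallest odd integers above $(\log\lambda)^9$ and $\lambda^2$, respectively, and set
\[
s=b_0^{d+3},\qquad \tau=b_1^{d+3},\qquad D=\tau^4 .
\]
A quantity is \emph{negligible} if it decays faster than every power of $1/n$, uniformly in $\rho$ and $\delta$.

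We will apply Lemma~\ref{lem:board} with $\beta\le C/M$ and $\beta-\alpha\ge c\eps/M$. Then $(\beta-\alpha)^2/\beta\ge c(\log\lambda)^{-7}$, and so
\begin{equation}\label{eq:Delta}
\begin{aligned}
&\Delta\text{ is negligible} &&\text{if } b=b_1 \text{ and } r\le n^4,\\
&\Delta\le e^{-c(\log\lambda)^2} &&\text{if } b=b_0\text{ and } r\le\lambda^C .
\end{aligned}
\end{equation}

\begin{definition}[Renewed system]
The \emph{renewed system of density $\rho$} consists of independent \emph{clouds} $\xi^j$, $j\in\Z$. The cloud $\xi^j$ is a Poisson system of density $\rho/M$ whose particles are born at time $j\tau$ and removed at time $(j+M)\tau$.

A point $(x,k)\in\Z^d\times\Z$ is said to be at \emph{level} $k$. The \emph{bond} from $(x,k)$ to $(y,k+1)$ is \emph{open} if the particles born in $B(x,2D)$ have an infection path on $[k\tau,(k+1)\tau)$ that starts at $x$, stays in $B(x,D)$ and ends at $y$. A \emph{chain} is a sequence of points joined by open bonds. A \emph{delayed chain} from $(0,0)$ is defined in the same way, except that its first infection path starts at the origin at time $s$ rather than at time $0$.
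\end{definition}

The law of the bonds is invariant under translations and under the symmetries of $\Z^d$. Open bonds have spatial length at most $D$. We will repeatedly use the following locality property:
\begin{equation}\label{eq:local}
\parbox{0.82\textwidth}{the bonds out of $(x,k)$ are increasing functions of the particles of the clouds $\xi^j$, $k-M<j\le k$, that are born in $B(x,2D)$.}
\end{equation}
Let $\vartheta_k(\rho)$ be the probability that a chain from $(0,0)$ reaches level $k$, and let $\vartheta'_k(\rho)$ be the same probability for delayed chains.

\begin{proposition}[Comparison]\label{prop:comp}
For $1\le k\le n^3/\tau$, the following hold up to negligible errors:
\[
\theta_{k\tau}(\rho-\eps)\le\vartheta_k(\rho)\le\theta_{k\tau}(\rho+\eps),\qquad
\theta_{k\tau}(\rho-\eps)\le\vartheta'_k(\rho).
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:board} at most $n^4$ times, with $b=b_1$, $t=(M+1)\tau$ and $r=n^4$. Since $M\eps\to\infty$, the densities below satisfy $\beta-\alpha\ge c\eps/M$. By~\eqref{eq:Delta}, we may assume that all the relevant riders board in time. Note that $(k+1)D\le n^4$.

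\emph{Upper bound.} Start a Poisson system of density $\rho+\eps$ at time $-M\tau$, and split it into $M+1$ independent systems $\eta^0,\dots,\eta^M$ of equal density. For each $j>-M$, create at time $(j-1)\tau$ a new Poisson configuration of riders with density $\rho/M$. Let them board $\eta^i$, where $i\equiv j \pmod{M+1}$, and remove them at time $(j+M)\tau$. This is exactly when the next riders for $\eta^i$ are created. Hence distinct riders never share a clock, and their restrictions to $[j\tau,(j+M)\tau)$ are independent clouds $\xi^j$.

Every particle of these clouds that visits $B_r$ is on board throughout its life. By Remark~\ref{rem:mono}, a chain from $(0,0)$ to level $k$ gives an infection path on $[0,k\tau)$ in the system of density $\rho+\eps$. Almost surely it extends to the fixed time $k\tau$.

\emph{Lower bounds.} Now the clouds are the carriers. At time $-(M-1)\tau$, start $M-1$ independent Poisson configurations of riders $\eta^1,\dots,\eta^{M-1}$, each with density $(\rho-\eps)/(M-1)$. At each time $j\tau$ with $j>-M$, declare all riders of $\eta^i$ to be waiting, where $i\equiv j\pmod{M-1}$, and let them board $\xi^j$. While it waits, a rider keeps using the clock of its previous carrier in $\xi^{j-M+1}$, which lives until time $(j+1)\tau$. A rider without a living carrier uses a private clock.

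Distinct riders use distinct clocks, so together they form a Poisson system of density $\rho-\eps$. At all times in $[0,k\tau]$, the riders in $B_r$ sit on distinct living particles of the clouds.

Discard two more negligible events. The first is that some infection path of the riders, started in $B_r$ at time $s$ or at a time $j\tau$ with $0\le j<k$, moves more than $D$ within time $\tau$; see Lemma~\ref{lem:speed}. The second is that some particle of a cloud $\xi^j$, $-M<j<k$, both visits $B_r$ and moves more than $D$ from its birthplace. Outside these events, cutting an infection path from the origin at the multiples of $\tau$ produces a chain. If the path starts at time $s$, it produces a delayed chain. Stationarity completes the proof.
\end{proof}

\section{Immunity regime}

In this section we prove Theorem~\ref{thm:criterion}(a). We first turn a polylogarithmic bound on the survival probability into a negligible one, and then pass to larger times.

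\subsection{An exponential inequality}

For a function $f$ of point configurations, write $\nabla_wf(\xi)=f(\xi\cup\{w\})-f(\xi)$. The next lemma is related to the concentration bounds for Poisson processes in~\cite{Wu}.

\begin{lemma}\label{lem:exp}
Let $\mu$ be a finite measure, and let $\chi_a$ denote a Poisson process with intensity $a\mu$. Let $f$ be bounded and measurable, with $0\le\nabla_wf\le H$. If $0<a'<a$ and $\kappa=H^{-1}\log(a/a')$, then
\[
\E\big[e^{\kappa f(\chi_{a'})}\big]\le e^{\kappa\E[f(\chi_a)]}.
\]
\end{lemma}

\begin{proof}
For $u\in[0,1]$, let $f_u(\xi)=\E[f(\xi\cup\chi_{(1-u)a})]$ and $\psi(u)=\E[e^{\kappa f_u(\chi_{ua'})}]$. Then $0\le\nabla_wf_u\le H$. For bounded $G$, conditioning on the number of points gives $\frac{d}{da}\E[G(\chi_a)]=\int\E[\nabla_wG(\chi_a)]\,\mu(dw)$. Therefore
\[
\psi'(u)=\E\Big[e^{\kappa f_u}\int\Big(a'\big(e^{\kappa\nabla_wf_u}-1\big)-a\kappa\nabla_wf_u\Big)\mu(dw)\Big],
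\]
where the functions are evaluated at $\chi_{ua'}$. For $0\le x\le\kappa H$ we have $e^x-1\le xe^x\le xa/a'$. So $\psi'\le0$, and $\psi(1)\le\psi(0)$ is the claim.
\end{proof}

\subsection{Triggering}

\begin{proposition}\label{prop:trigger}
Let $N=\lceil n^2/\tau\rceil$. If $\theta_n(\rho)<\lambda^{-A}$, then $\theta_{N\tau}(\rho-3\eps)$ is negligible.
\end{proposition}

\begin{proof}
Let $Z_{(x,k)}$ be the number of bonds in a longest chain from $(x,k)$, capped at $N$. Let $Z=Z_{(0,0)}$, and let $\Sigma$ be its mean at density $\rho-\eps$. By Proposition~\ref{prop:comp},
\[
\Sigma\le\lceil n/\tau\rceil+N\vartheta_{\lceil n/\tau\rceil}(\rho-\eps)\le2N\lambda^{-A}.
\]

Add to $\xi^j$ a particle $w$ born at $y$. By~\eqref{eq:local}, all new bonds start in $B(y,2D)$, at levels in $[j,j+M)$. Suppose that $Z$ increases. Then a longest chain uses a new bond. Its part before the first new bond shows that $Z\ge j$ before the addition. Its part from level $j+M$ on, if any, is an old chain that starts in $B(y,(M+2)D)$. Hence
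\[
0\le\nabla_wZ\le M+\sum_{x\in B(y,(M+2)D)}Z_{(x,j+M)}.
\]
The right side depends only on the clouds $\xi^i$ with $i>j$.

Let $f_j$ be the function of $(\xi^i)_{i\le j}$ obtained by averaging $Z$ over the later clouds at density $\rho-\eps$. Since $|B_{(M+2)D}|\le\lambda^{8d(d+3)+1}=\lambda^{A-4}$, for $w$ added to $\xi^j$ we get
\[
0\le\nabla_wf_j\le M+|B_{(M+2)D}|\,\Sigma\le H:=N\lambda^{-3}.
\]
The variable $Z$ depends only on particles born in a finite set of sites, in the clouds with $-M<j<N$. So we may apply Lemma~\ref{lem:exp} to $f_j$ as a function of $\xi^j$, for $j=N-1,\dots,-M+1$ in turn. With $\kappa=H^{-1}\log\frac{\rho-\eps}{\rho-2\eps}$, this shows that the mean of $e^{\kappa Z}$ at density $\rho-2\eps$ is at most $e^{\kappa\Sigma}$. Thus
\[
\vartheta_N(\rho-2\eps)\le e^{-\kappa(N-\Sigma)}\le e^{-c\eps\lambda^3},
\]
which is negligible. Apply Proposition~\ref{prop:comp} once more.
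\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}(a)}

The remaining step is a two-box recursion of the kind used in~\cite[Section 5]{BHO}.

\begin{lemma}[Recursive inequality]\label{lem:rec}
Let $\nu=1/(4d+12)$. For all large $t$,
\[
\theta_{3t}(\rho)\le Ct^{4d}\,\theta_t(\rho+t^{-\nu})^2+e^{-t^\nu}.
\]
\end{lemma}

\begin{proof}
From time $t$ on, let the particles board an independent Poisson system of density $\rho+t^{-\nu}$. Take $b$ to be the largest odd integer with $b^{d+3}\le t$. Apply Lemma~\ref{lem:board} with time horizon $2t$ and $r=(3t)^4$, so that $\Delta\le Ct^Ce^{-ct^{2\nu}}$. Together with Lemma~\ref{lem:speed}, this shows that the following holds outside an event of probability $e^{-t^\nu}$. Infection paths from the origin stay in $B_r$ until time $3t$, and the riders that visit $B_r$ during $[t,3t]$ have boarded by time $2t$.

In that case, survival until time $3t$ implies two events. The infection survives until time $t$, and the carriers have an infection path on $[2t,3t]$ that starts in $B_r$. These events are independent. Their probabilities are at most $\theta_t(\rho)$ and $|B_r|\,\theta_t(\rho+t^{-\nu})$.
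\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(a)]
Let $t_k=3^kN\tau$. Set $\rho^{(0)}=\rho-3\eps$ and $\rho^{(k+1)}=\rho^{(k)}-t_k^{-\nu}$, so that $\rho^{(k)}\ge\rho-4\eps$ for all $k$. Let $v_k=t_k^{5d}\theta_{t_k}(\rho^{(k)})$. Proposition~\ref{prop:trigger} gives $v_0\le e^{-1}$, and Lemma~\ref{lem:rec} gives
\[
v_{k+1}\le\tfrac12v_k^2+\tfrac12e^{-t_k^\nu/2}.
\]
Since $3^\nu\le2$ and $t_0$ is large, induction yields $v_k\le\exp\{-3^{\nu k}\}$. Therefore $\theta_t(\rho-4\eps)\le\exp\{-(t/3t_0)^\nu\}$ for $t\ge t_0$. This is at most $\exp\{-t^{\nu/2}\}$ for large $t$. Finally, $4\eps\le6/\log\log n$.
\end{proof}

\section{Contagion regime}\label{sec:contagion}

We now prove Theorem~\ref{thm:criterion}(b). Throughout the section we assume that $\theta_n(\rho)\ge\lambda^{-A}$. We set $\rho_1=\rho+\eps$ and $\rho_2=\rho+2\eps$, and $\P$ denotes the law of the renewed system of density $\rho_2$. The goal is to show that, in this system, a long chain very likely implies an infinite one. We use the parameters
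\[
m=M\lceil\lambda^2\rceil,\qquad q=e^{-\lambda^{1/20}},\qquad K=\big\lceil e^{\lambda^{1/10}}\big\rceil,\qquad W=8\big\lceil e^{\lambda^{1/2}}\big\rceil .
\]

We need two filtrations. Let $\F_k$ be generated by everything that happens strictly before time $k\tau$. Let $\B_k$ be generated by the entire clouds $\xi^j$ with $j<k$. Then
\[
\F_k\subset\B_k\subset\F_{k+M},
\]
and chains up to level $k$ are $\F_k$-measurable. Whenever we select a point, we take the one of lowest level and break ties lexicographically.

\subsection{Good points and fresh starts}

Let $r_0=2MD$. Let $\mathcal R$ be the event that, for each $-M<j<0$, the particles of $\xi^j$ born in $B_{4r_0}$ satisfy two conditions:
\begin{enumerate}[label=(\roman*)]
\item each stays within distance $D$ of its birthplace throughout its life;
\item taken as carriers from time $0$, they satisfy the event $\mathcal D$ of Lemma~\ref{lem:board} with $b=b_0$, $r=r_0$, $\alpha=\rho_1/M$ and $\beta=\rho_2/M$.
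\end{enumerate}
The probability that a particle born outside $B_{4r_0}$ enters one of the cubes in (ii) is negligible, and so is the probability that (i) fails. By~\eqref{eq:Delta}, we get $\P(\mathcal R^c)\le e^{-c(\log\lambda)^2}$.

\begin{definition}[Good point]
The point $(0,0)$ is \emph{good} if $\P(\mathcal R^c\mid\F_0)\le\lambda^{-A-5}$. Goodness of other points is defined by translation.
\end{definition}

The event that $(x,k)$ is good belongs to $\F_k$. It depends only on the particles of the clouds $\xi^j$, $k-M<j<k$, born in $B(x,4r_0)$. The definition respects the symmetries of $\Z^d$. By Markov's inequality, a given point fails to be good with probability at most $e^{-c(\log\lambda)^2}$.

\begin{lemma}[Good points along chains]\label{lem:good}
Outside a negligible event, any $m$ consecutive points of a chain in $B_{n^2}\times[0,n^2]$ include a good point $(x,k)$ with $x\ne0$. For chains at levels at least $k_0+M$, this event can be chosen to depend only on the clouds $\xi^j$ with $j>k_0$.
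\end{lemma}

\begin{proof}
Fix a starting point $(x,k)$. For $0\le i<\lceil\lambda^2\rceil$, consider the event that all points of $B(x,mD)\times\{k+iM\}$ are good and that the origin is empty at time $(k+iM)\tau$. It has probability at least $e^{-\rho_2}-o(1)$. It depends only on the clouds with index in $(k+(i-1)M,k+iM]$, so these events are independent. Hence one of them occurs, except with probability $e^{-c\lambda^2}$.

A chain of $m$ points from $(x,k)$ then has a good point at the corresponding level. This point is not at the origin, since the chain continues and no open bond starts at an empty site. Take a union bound over $(x,k)$.
\end{proof}

Let $S\subset B_{MD}$ be the set of sites $y$ such that a chain joins $(0,0)$ to $(y,M)$, and let $\xi^+=(\xi^j)_{j\ge1}$. From level $M$ on, both the bonds and the good points are determined by $\xi^+$.

We introduce a second law $\Q$ for the pair $(S,\xi^+)$. Under $\Q$, the clouds with $j\le0$ have density $\rho_1/M$, those with $j\ge1$ keep density $\rho_2/M$, and $S$ is defined using delayed chains. This law is invariant under the symmetries of $\Z^d$. Let $a_k$ be the $\Q$-probability that a chain from $S\times\{M\}$ reaches level $k$. By Proposition~\ref{prop:comp},
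\begin{equation}\label{eq:ak}
a_k\ge\vartheta'_k(\rho_1)\ge\tfrac12\lambda^{-A},\qquad M\le k\le n/\tau .
\end{equation}
The next lemma says that, at a good point, one can forget the past at a moderate cost.

\begin{lemma}[Fresh start]\label{lem:fresh}
Let $E$ be an event for $(S,\xi^+)$ that is increasing in $S$ and satisfies $\Q(E)\ge\lambda^{-A-3}$. Then $\P(E\mid\F_0)\ge2q$ whenever $(0,0)$ is good.
\end{lemma}

\begin{proof}
Condition on $\F_0$, with $(0,0)$ good. For each $-M<j<0$, create at time $0$ a new Poisson configuration of riders with density $\rho_1/M$. Let them board the particles of $\xi^j$ born in $B_{4r_0}$, with $b=b_0$. Give each rider an independent past on $[j\tau,0]$ by running a walk backwards, and remove it at time $(j+M)\tau$. These riders form a cloud $\tilde\xi^j$ of density $\rho_1/M$. Also split $\xi^0$ into independent Poisson systems $\tilde\xi^0$ and $\hat\xi^0$, of densities $\rho_1/M$ and $\eps/M$.

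The clouds $\tilde\xi^j$ with $-M<j\le0$, together with $\xi^+$ and $\hat\xi^0$, are independent of each other and of $\F_0$. Define $\tilde S$ from delayed chains in the clouds $\tilde\xi^j$ and $\xi^+$. Then $(\tilde S,\xi^+)$ has conditional law $\Q$.

Let $G$ be the event that $\mathcal R$ occurs and that every rider visiting $B_{r_0}$ after time $0$ has boarded by time $s$. Lemma~\ref{lem:board} with $t=M\tau$, together with~\eqref{eq:Delta}, gives $\P(G^c\mid\F_0)\le2\lambda^{-A-5}$. Let $G'$ be the event that two particles of $\hat\xi^0$ stay at the origin during $[0,s]$. It is independent of $(G,\tilde S,\xi^+)$, and its probability is at least $c(\eps/M)^2e^{-2s}\ge e^{-(\log\lambda)^C}$.

On $G\cap G'$ we have $\tilde S\subset S$. Indeed, the infection paths that make up a delayed chain to level $M$ lie in $B_{r_0}$ and run after time $s$. So every rider they use sits on a carrier. If this happens within distance $D$ of the starting site $x$ of a bond, then the carrier was born in $B(x,2D)$, by~(i). By Remark~\ref{rem:mono}, each bond of the delayed chain is therefore open in the actual system. For the first bond, the two resting particles cover the interval $[0,s]$. Consequently,
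\[
\P(E\mid\F_0)\ge e^{-(\log\lambda)^C}\big(\lambda^{-A-3}-2\lambda^{-A-5}\big)\ge2q.\qedhere
\]
\end{proof}

\subsection{Repeated trials}

Let $h\ge m$ and $r\ge mD$ be integers. We call a family of events $(E_z)$, indexed by the points $z=(x,k)$, an \emph{$(r,h)$-trial} if each $E_z$ satisfies the following:
\begin{itemize}
\item it belongs to $\F_{k+h}$ and depends only on particles born in $B(x,r)$;
\item $\P(E_z\mid\F_k)\ge q^2$ whenever $z$ is good.
\end{itemize}
The associated \emph{cells} are the translates of $[0,3r)^d\times[0,h)$ by $3r\Z^d\times h\Z$.

\begin{lemma}[Trials]\label{lem:trial}
Let $(E_z)$ be an $(r,h)$-trial. Let $\I$ be a random subset of $B_{n^2}\times[k_0,n^2]$, where $k_0\ge0$, such that $\{(x,k)\in\I\}\in\F_k$ for all $(x,k)$. Let $\mathcal N$ be the event that $E_z$ fails for every $z\in\I$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $\F_{k_0}$, the probability that $\mathcal N$ occurs and $\I$ has good points in $K$ distinct cells is negligible.
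\item Let $k_1\le k_0-M$. Given $\B_{k_1}$, the probability that $\mathcal N$ occurs and $\I$ contains a chain with at least $2Kh$ bonds, or with spatial diameter at least $4Kr$, is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Color the cells with $2^{d+1}$ colors according to the parities of their indices, and fix one color. In each cell of that color, \emph{try} the lowest good point of $\I$, if there is one. For $k\ge k_0$, set
\[
X_k=\prod_{z\text{ tried at a level}\le k}\frac{\P(E_z^c\mid\F_k)}{1-q^2}.
\]
Each factor is at most $1$ when it first appears.

From $k$ to $k+1$, only the factors of points with levels in $(k-h,k]$ can change. The cells of these points have the same time index, so the points are at mutual spatial distance greater than $3r$. Their events thus depend on disjoint sets of birthplaces. Particles with distinct birthplaces are independent, and each factor is a martingale. It follows that $(X_k)$ is a supermartingale with $X_{k_0}\le1$.

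On $\mathcal N$, its final value is $(1-q^2)^{-J}$, where $J$ is the number of points tried. In (a), some color has $J\ge2^{-d-1}K$. By Markov's inequality, the probability in (a) is at most $2^{d+1}\exp\{-2^{-d-1}q^2K\}$, which is negligible.

For (b), note that $\B_{k_1}\subset\F_{k_0}$, and discard the event of Lemma~\ref{lem:good}, which is independent of $\B_{k_1}$. A chain with $2Kh$ bonds crosses at least $K$ full time layers of cells, and it has a good point in each. Now take a chain of diameter at least $4Kr$. Each of its points is within distance $mD\le r$ of one of its good points, and consecutive good points are within distance $r$ of each other. So its good points meet at least $(4K-2)/3\ge K$ cells. In both cases (a) applies.
\end{proof}

By translation invariance, the lemma holds in any translate of the region $B_{n^2}\times[0,n^2]$.

\subsection{Choice of scales and spreading}

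Consider the levels $W^i$ with $1\le i\le\sqrt\lambda/2$. They are all at most $n^{2/3}$. By~\eqref{eq:ak}, one of the ratios $a_{W^{i+1}}/a_{W^i}$ in this range is at least $\exp\{-C\log\lambda/\sqrt\lambda\}$. We may therefore fix $\ell\ge W$ and $T=W\ell\le n^{2/3}$ with
\begin{equation}\label{eq:flat}
a_T\ge(1-\lambda^{-1/3})\,a_\ell .
\end{equation}
Let $r_1$ be the least non-negative integer such that
\begin{equation}\label{eq:r1}
\Q\big(\text{a chain from }S\times\{M\}\text{ visits }B_{r_1}^c\text{ by level }\ell+M\big)\le\lambda^{-1/3}a_\ell ,
\end{equation}
and put $r_\star=\max\{r_1,4mD\}+2D$. Then $r_\star\le2\ell D$. Our seeds will have duration of order $\ell$ and width $r_\star$. We first show that, well before level $T$, the infection can move much farther than $r_\star$.

For $z=(x,k)$ and $H>0$, let $F_z(H,h)$ be the event that a chain from $z$ reaches a good point $(x',k')$ with $k'\le k+h$ and $x_1'\ge x_1+H$. For $h\ge m$, this event belongs to $\F_{k+h}$ and depends only on particles born in $B(x,2hD)$. Call $(H,h)$ \emph{attainable} if $\P(F_z(H,h)\mid\F_k)\ge q$ whenever $z$ is good.

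\begin{lemma}[Spreading]\label{lem:spread}
The pair $(3K^2r_\star,h)$ is attainable for some integer $h\in[2\ell,T/K^2]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the pair $(H_0,2\ell)$ is attainable, where $H_0=r_\star/(5mD)$.}
Suppose first that $r_1\ge4mD$. By the minimality of $r_1$, with $\Q$-probability at least $\lambda^{-1/3}a_\ell$ a chain from $S\times\{M\}$ reaches distance $r_1$ from the origin by level $\ell+M$. By Lemma~\ref{lem:good}, up to a negligible error, its last $m$ points include a good point with $|x|\ge r_1-mD\ge H_0$.

Suppose instead that $r_1<4mD$, so that $H_0\le1$. With $\Q$-probability $a_\ell$, a chain from $S\times\{M\}$ reaches level $\ell$. By the same lemma it has a good point with $|x|\ge1$, up to a negligible error.

In both cases, symmetry and~\eqref{eq:ak} show that with $\Q$-probability at least $\lambda^{-A-1}$, a chain from $S\times\{M\}$ reaches a good point with $x_1\ge H_0$ by level $2\ell$. Apply Lemma~\ref{lem:fresh}.

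\emph{Step 2: if $(H,h)$ is attainable and $2\ell\le h\le T/K^2$, then $(2H,K^2h)$ is attainable.}
Use attainability at $z$, and again at the lowest point that witnesses $F_z(H,h)$. This shows that the events $F_z(2H,2h)$ form a $(4hD,2h)$-trial.

Consider the intervals of levels $[2hi,2h(i+1))$ that are contained in $[M,K^2h-2h]$. There are at least $2K$ of them. Let $E$ be the event that, for at least $K$ of these intervals, a chain from $S\times\{M\}$ reaches a good point with $x_1\ge0$ and level in the interval. Outside a negligible event, a chain that reaches level $K^2h$ has a good point in every interval. Then $E$ or its mirror image occurs. Hence $\Q(E)\ge\lambda^{-A}/5$ by~\eqref{eq:ak}, and Lemma~\ref{lem:fresh} gives $\P(E\mid\F_0)\ge2q$ when $(0,0)$ is good.

Let $\I$ be the set of points with $x_1\ge0$ and level at most $K^2h-2h$ that are reached from $(0,0)$. On $E$, it has good points in $K$ distinct cells. By Lemma~\ref{lem:trial}(a), with conditional probability at least $q$, the event $F_z(2H,2h)$ occurs for some $z\in\I$. This implies $F_{(0,0)}(2H,K^2h)$.

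\emph{Step 3.} Apply Step 2 a number $i$ of times, where $i$ is minimal with $2^i\ge15K^2mD$. Then $2^iH_0\ge3K^2r_\star$ and $i\le C\lambda^{1/10}$. The resulting duration is $2\ell K^{2i}\le\ell e^{C\lambda^{1/5}}\le T/K^2$, so each application was legitimate.
\end{proof}

\subsection{The seeding lemma}

A \emph{sector} is a set of the form
\[
\sigma=\{u\in\Z^d:\ |u_i|=|u|\text{ and }\varsigma_ju_j\ge0\text{ for all }j\},
\]
with $1\le i\le d$ and $\varsigma\in\{-1,1\}^d$. The $d2^d$ sectors cover $\Z^d$, and the symmetries of $\Z^d$ permute them transitively. If $u$ and $v$ lie in the same sector, then $\langle u,v\rangle\ge|u|\,|v|$.

A chain from $S\times\{M\}$ is \emph{admissible} if it stays in $B_{r_\star-2D}$ up to level $\ell+M$. We consider the following events, all increasing in $S$ and in $\xi^+$.
\begin{itemize}
\item $\Surv$: an admissible chain reaches level $T$.
\item $\Top(R)$: an admissible chain reaches level $T$ while staying in $B_R$.
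\item $\Exit(R)$: an admissible chain leaves $B_R$ by level $T$.
\item $\Side_\sigma(R)$: an admissible chain leaves $B_R$ by level $T$, and its first site outside $B_R$ lies in $\sigma$.
\end{itemize}
For such an event $J$, let $\Phi(J)$ be its probability when $S,\xi^1,\dots,\xi^{\ell-1}$ are frozen and the later clouds are resampled. This function of the frozen data is increasing in $S$. Under $\P$ it equals $\P(J\mid\B_\ell)$. Put $\pi=\lambda^{-1/(7d2^d)}$.

\begin{lemma}[Seeding]\label{lem:seed}
There is an integer $R\in[K^2r_\star,n]$ such that
\[
\Q\big(\Phi(J)\ge1-\pi\big)\ge\lambda^{-A-3}
\]
for $J=\Top(2R)$, and for $J=\Side_\sigma(R)$ with any sector $\sigma$.
\end{lemma}

\begin{proof}
By~\eqref{eq:flat} and~\eqref{eq:r1}, the $\Q$-probability that level $\ell$ is reached but $\Surv$ fails is at most $2\lambda^{-1/3}a_\ell$. Whether level $\ell$ is reached is determined by the frozen data. So Markov's inequality shows that, with $\Q$-probability at least $a_\ell/2$,
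\begin{equation}\label{eq:surv}
\Phi(\Surv^c)\le4\lambda^{-1/3}.
\end{equation}
Fix frozen data satisfying~\eqref{eq:surv}.

Take $h$ from Lemma~\ref{lem:spread}. The events $F_z(3K^2r_\star,h)$ form a $(2hD,h)$-trial. Let $\I$ be the set of points with levels in $[\ell+M,T-h]$ that are reached by admissible chains. On $\Surv$, it contains a chain with at least $2Kh$ bonds. If $F_z(3K^2r_\star,h)$ occurs for some $z\in\I$, then $\Exit(K^2r_\star)$ occurs. By Lemma~\ref{lem:trial}(b), $\Phi(\Surv\setminus\Exit(K^2r_\star))$ is negligible. Thus
\begin{equation}\label{eq:exit0}
\Phi\big(\Exit(K^2r_\star)^c\big)\le\lambda^{-1/7}.
\end{equation}

Let $R^*$ be the least integer $R'\ge K^2r_\star$ with $\Phi(\Top(R'+1)^c)\le\lambda^{-1/7}$. Since $\Top(TD)=\Surv$, we have $R^*\le TD\le n$. We claim that $\Phi(\Exit(R^*)^c)\le\lambda^{-1/7}$. If $R^*=K^2r_\star$, this is~\eqref{eq:exit0}. Otherwise $\Phi(\Top(R^*)^c)>\lambda^{-1/7}$ by minimality. Since $\Surv\subset\Top(R^*)\cup\Exit(R^*)$, Proposition~\ref{prop:fkg} gives
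\[
\Phi\big(\Top(R^*)^c\big)\,\Phi\big(\Exit(R^*)^c\big)\le4\lambda^{-1/3}.
\]
The claim follows, because $4\lambda^{-1/3+1/7}\le\lambda^{-1/7}$.

The number $R^*$ depends on the frozen data. It lies in one of at most $2\lambda$ intervals $[R,2R)$ with $R=2^iK^2r_\star\le n$. Hence there is a deterministic $R$ such that, with $\Q$-probability at least $a_\ell/(4\lambda)$, both $\Phi(\Top(2R)^c)$ and $\Phi(\Exit(R)^c)$ are at most $\lambda^{-1/7}$.

Finally, $\Exit(R)=\bigcup_\sigma\Side_\sigma(R)$. On the event just described, Proposition~\ref{prop:fkg} gives $\prod_\sigma\Phi(\Side_\sigma(R)^c)\le\lambda^{-1/7}$, so some factor is at most $\pi$. By the symmetry of $\Q$, the probability that a given factor is at most $\pi$ does not depend on $\sigma$. It is therefore at least $a_\ell/(4\lambda d2^d)$. Now use~\eqref{eq:ak}.
\end{proof}

Fix this $R$. We refer to $\Top=\Top(2R)$ and $\Side_\sigma=\Side_\sigma(R)$ as \emph{types}. For a type $J$ and a point $z=(x,k)$, let $J_z$ be the translate of $J$ by $z$.

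\begin{definition}[Seed]
The point $z=(x,k)$ is a \emph{seed of type $J$} if $\P(J_z\mid\B_{k+\ell})\ge1-\pi$.
\end{definition}

This event belongs to $\B_{k+\ell}\subset\F_{k+2\ell}$. The clouds that generate $\B_{k+\ell}$ affect only bonds starting below level $k+\ell+M$, where admissible chains stay in $B(x,r_\star-2D)$. By~\eqref{eq:local}, being a seed therefore depends only on particles born in $B(x,r_\star)$. Lemmas~\ref{lem:fresh} and~\ref{lem:seed} now give the following:
\begin{equation}\label{eq:seedtrial}
\parbox{0.82\textwidth}{for every deterministic assignment of types to points, the events \{$z$ is a seed of its assigned type\} form an $(r_\star,2\ell)$-trial.}
\end{equation}

\subsection{Steering and oriented percolation}

\begin{lemma}[From seed to seed]\label{lem:step}
Fix an assignment of types, and let $z=(x,k)$ be a seed of type $J$. Given $\B_{k+\ell}$, with probability at least $1-2\pi$, a chain from $z$ inside $B(x,2R)$ reaches a point $z'=(x',k')$ that is a seed of its assigned type and has the following property.
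\begin{enumerate}[label=\textup{(\alph*)}]
\item If $J=\Top$, then $k+T/8\le k'\le k+T/4$.
\item If $J=\Side_\sigma$, then $k+\ell+M\le k'\le k+T$, and $|x'-x-u|\le R/(4d)$ for some $u\in\sigma$ with $|u|\ge R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\I$ be the set of points in the stated region that are reached from $z$ inside $B(x,2R)$. In case (a), on $J_z$, the set $\I$ contains a chain with $T/8\ge4K\ell$ bonds.

In case (b), on $J_z$, take a chain that witnesses $J_z$, stopped at its first site $x+u$ outside $B(x,R)$. Consider its longest final portion inside $B(x+u,R/(4d))$. This portion has diameter at least $R/(4d)-D\ge4Kr_\star$. It lies outside $B(x,r_\star)$, so by admissibility its levels exceed $k+\ell+M$. It is thus contained in $\I$.

In both cases, conclude with~\eqref{eq:seedtrial} and Lemma~\ref{lem:trial}(b).
\end{proof}

The event that the lowest such point is a given $(x',k')$ belongs to $\B_{k'+\ell}$. Hence the lemma can be applied again from that point. We call the two cases a \emph{top step} and a \emph{side step}.

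Side steps can be aimed at a target $y\in\Z^d$. Suppose that $v=y-x\in\sigma$ and $\|v\|\ge8d^{3/2}R$. After a side step of type $\Side_\sigma$,
\[
\langle x'-x,v\rangle\ge|u|\,|v|-\frac{R\|v\|}{4\sqrt d}\ge\frac{3R\|v\|}{4\sqrt d},
\qquad
\|x'-x\|^2\le4dR^2\le\frac{R\|v\|}{2\sqrt d}.
\]
So $\|y-x'\|^2\le\|v\|^2-R\|v\|/\sqrt d$, and therefore
\begin{equation}\label{eq:steer}
\|y-x'\|\le\|y-x\|-\frac{R}{2\sqrt d}.
\end{equation}

\begin{proposition}[Percolation from a seed]\label{prop:perc}
If $z=(x,k)$ is a seed of type $\Top$, then, given $\B_{k+\ell}$, there is an infinite chain from $z$ with probability at least $1-\lambda^{-c}$.
\end{proposition}

\begin{proof}
We may take $z=(0,0)$. Set
\begin{gather*}
L_1=36d^{3/2},\qquad L_2=\lceil2d(L_1+1)\rceil+4,\qquad k_j=\ell+jL_2T,\\
y_i=iRe_1,\qquad \Lambda_i=B(y_i,L_1R).
\end{gather*}
Let $I_j$ be the set of sites reached from $z$ at level $k_j$. Say that a set $U\subset\Z^d$ is \emph{viable at $(i,j)$} if
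\[
\P\big(\text{a chain from }U\times\{k_j\}\text{ reaches level }k_j+T/2\text{ inside }\Lambda_i\ \big|\ \B_{k_j}\big)\ge1-\sqrt\pi .
\]
Supersets of viable sets are viable, and the empty set is not viable. Since $z$ is a seed of type $\Top$, the set $I_0$ is viable at $(0,0)$.

\emph{One block.} Condition on $\B_{k_j}$, and suppose that $I_j$ is viable at $(i,j)$. Let $i'=i\pm1$ and $y=y_{i'}$. To a point $(x,k)$, assign the type $\Side_\sigma$, with $\sigma\ni y-x$, if
\[
\|y-x\|>8d^{3/2}R\qquad\text{and}\qquad k\le k_{j+1}-2T,
\]
and assign the type $\Top$ otherwise.

Use viability, \eqref{eq:seedtrial} and Lemma~\ref{lem:trial}(b). With probability at least $1-2\sqrt\pi$, a chain from $I_j$ inside $\Lambda_i$ reaches a seed of its assigned type at a level in $[k_j+M,k_j+T/2]$. From the lowest such seed, apply Lemma~\ref{lem:step} repeatedly. Stop at the first seed whose level is at least $k_{j+1}-T/2$.

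Suppose that all the steps succeed. The first seed is within Euclidean distance $\sqrt d(L_1+1)R$ of $y$. By~\eqref{eq:steer}, the distance falls to $8d^{3/2}R$ or less within $\lceil2d(L_1+1)\rceil$ side steps, and so before level $k_{j+1}-2T$. A top step increases the distance by at most $2\sqrt dR$. Hence the distance stays at most $(8d^{3/2}+2\sqrt d)R$ up to and including the first seed above level $k_{j+1}-2T$. At most $12$ steps follow, and they are all top steps. The last seed $z^*$ therefore has type $\Top$, has level in $[k_{j+1}-T/2,\,k_{j+1}-T/4]$, and is within distance $34d^{3/2}R$ of $y$.

There are at most $8L_2$ top steps, so by~\eqref{eq:steer} the total number of steps is bounded by a constant $L_3=L_3(d)$. Let $L_4=L_1+2L_3+2$. Let $U_{i,j}\subset I_{j+1}$ be the set of sites reached at level $k_{j+1}$ from $(I_j\cap\Lambda_i)\times\{k_j\}$ by chains inside $B(y_i,L_4R)$.

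On the event $\Top_{z^*}$, a chain from $U_{i,j}\times\{k_{j+1}\}$ reaches level $k_{j+1}+T/2$ inside $\Lambda_{i'}$. Since $z^*$ is a seed, Markov's inequality shows that $\P(\Top_{z^*}^c\mid\B_{k_{j+1}})$ exceeds $\sqrt\pi$ with probability at most $\sqrt\pi$. Altogether, $U_{i,j}$ is viable at $(i',j+1)$ with conditional probability at least $1-3\sqrt\pi-2L_3\pi$.

\emph{Comparison.} Set $Y_{i,j}=0$ if $I_j$ is viable at $(i,j)$ but $U_{i,j}$ fails to be viable at one of $(i\pm1,j+1)$. Set $Y_{i,j}=1$ otherwise. Then $Y_{i,j}$ is $\B_{k_{j+1}}$-measurable, and $\P(Y_{i,j}=0\mid\B_{k_j})\le C\sqrt\pi$.

Given $\B_{k_j}$, the variable $Y_{i,j}$ depends only on the later particles born in $B(y_i,(L_4+1)R)$. So variables in row $j$ at mutual distance greater than $2L_4+2$ are conditionally independent. Conditioning row by row verifies the hypothesis of Proposition~\ref{prop:op} with $p=C\sqrt\pi$.

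Along the sequence $(i_j)$ provided by that proposition, induction shows that $I_j$ is viable at $(i_j,j)$ for every $j$. In particular no $I_j$ is empty. Each point has finitely many open bonds, so there is an infinite chain.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}(b)}

\begin{proposition}[Squaring the time]\label{prop:square}
If $n$ is large and $\theta_n(\rho)\ge\lambda^{-A}$, then
\[
\theta_{n^2}(\rho+3\eps)\ge(1-\lambda^{-c})\,\theta_n(\rho).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:comp}, a chain from $(0,0)$ reaches level $T\le n/\tau$ with probability at least $\theta_n(\rho)$, up to a negligible error. By~\eqref{eq:seedtrial} and Lemma~\ref{lem:trial}(b), the same lower bound holds for the probability that a seed of type $\Top$ is reached from $(0,0)$. Apply Proposition~\ref{prop:perc} at the lowest such seed. This bounds $\vartheta_{\lceil n^2/\tau\rceil}(\rho_2)$ from below by $(1-\lambda^{-c})\theta_n(\rho)$, up to a negligible error. Now use the upper bound in Proposition~\ref{prop:comp}. Since $\theta_n(\rho)\ge\lambda^{-A}$, the errors are absorbed by decreasing $c$.
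\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(b)]
Let $n_k=n^{2^k}$, $\rho^{(0)}=\rho$ and $\rho^{(k+1)}=\rho^{(k)}+3(\log\log n_k)^{-2}$. For large $n$,
\[
\sum_{k\ge0}3(\log\lambda+k\log2)^{-2}\le\frac{6}{\log\lambda}\le1 .
\]
So all these densities lie in $[\rho_-,\rho_++1]$, and we use Proposition~\ref{prop:square} on this range. If $\theta_{n_k}(\rho^{(k)})\ge(\log n_k)^{-A}$, it gives
\[
\theta_{n_{k+1}}(\rho^{(k+1)})\ge\big(1-(2^k\lambda)^{-c}\big)\,\theta_{n_k}(\rho^{(k)})\ge(2\log n_k)^{-A}=(\log n_{k+1})^{-A}.
\]
The hypothesis therefore holds for every $k$. For large $n$ we have $\prod_k(1-(2^k\lambda)^{-c})\ge1/2$. Hence $\theta_{n_k}(\rho+6/\log\lambda)\ge\theta_n(\rho)/2$ for all $k$, and we let $k\to\infty$.
\end{proof}

\section{The critical curve}

It remains to deduce the first three theorems from the criterion.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
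Fix $\delta_0\in[0,\infty]$. Let $\rho>\rho_c(\delta_0)$. For every large $n$ we have $\theta_n(\rho,\delta_0)\ge\theta(\rho,\delta_0)>(\log n)^{-A}$. By Lemma~\ref{lem:cont}, the inequality $\theta_n(\rho,\delta)>(\log n)^{-A}$ holds for all $\delta$ near $\delta_0$. Theorem~\ref{thm:criterion}(b) then gives
\[
\limsup_{\delta\to\delta_0}\rho_c(\delta)\le\rho+\frac6{\log\log n}.
\]

Now let $0<\rho<\rho_c(\delta_0)$. For large $n$ we have $\rho+6/\log\log n<\rho_c(\delta_0)$, so Theorem~\ref{thm:criterion}(b) forces $\theta_n(\rho,\delta_0)<(\log n)^{-A}$. This inequality also persists near $\delta_0$, and Theorem~\ref{thm:criterion}(a) gives
\[
\liminf_{\delta\to\delta_0}\rho_c(\delta)\ge\rho-\frac6{\log\log n}.
\]
In both bounds, let $n\to\infty$ and then $\rho\to\rho_c(\delta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Define $\delta_c(\rho)=\sup\{\delta:\theta(\rho,\delta)>0\}$. By monotonicity it separates survival from extinction. Without healing, $\theta(\rho,0)\ge1-e^{-\rho}$, so $\rho_c(0)=0$.

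Let $0<\rho<\rho'<\rho_c(\infty)$. By Theorem~\ref{thm:cont}, there are $0<\delta_1<\delta_2<\delta_3<\delta_4<\infty$ with
\[
\rho_c(\delta_1)<\rho<\rho_c(\delta_2)<\rho_c(\delta_3)<\rho'<\rho_c(\delta_4).
\]
Therefore $\delta_1\le\delta_c(\rho)\le\delta_2<\delta_3\le\delta_c(\rho')\le\delta_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $\rho'\in(\rho,\rho_c(\delta))$. Take $n\ge n_0$ so large that $\rho'\pm6/\log\log n$ both lie in $(\rho,\rho_c(\delta))$. The conclusion of Theorem~\ref{thm:criterion}(b) fails at $\rho'$, so part (a) applies there. Monotonicity in the density finishes the proof.
\end{proof}

\section{Concluding remarks and open questions}

We used the linearity of $g$ through the Poisson structure of the trajectories. It allows us to split the population into independent clouds, and it underlies Lemma~\ref{lem:exp} and the Harris--FKG inequality in Lemma~\ref{lem:seed}. We know of no substitute for the last of these when $g$ is not linear.

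\begin{problem}
Does Theorem~\ref{thm:criterion} hold for every rate function considered in~\cite{BHO}?
\end{problem}

Theorem~\ref{thm:cont} rules out jumps of the critical curve, but not flat pieces. The other half of~\cite[Problem 7.1]{BHO} thus remains open even for independent walks.

\begin{problem}
Is $\rho_c$ strictly increasing?
\end{problem}

Both parts of our criterion change the density, so they do not decide what happens on the curve itself.

\begin{problem}
Is $\theta(\rho_c(\delta),\delta)=0$ for $\delta\in(0,\infty]$?
\end{problem}

\appendix

\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:speed}]
Let $j=\lfloor t^4\rfloor+1$. The number of particles that visit a given site during $[0,t]$ is Poisson with mean at most $\rho(1+t)$. So, outside an event of probability $Ct^{4d}e^{-t^2}$, no site of $B_j$ holds more than $t^2$ particles during $[0,t]$.

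Call a jump \emph{slow} if its departure site holds at most $t^2$ particles just before it. Slow jumps along a given directed edge occur at rate at most $t^2/(2d)$. Consider sequences of $j$ slow jumps, at increasing times in $[0,t]$, that form a lattice path from the origin. Their expected number is at most
\[
(2d)^j\Big(\frac{t^2}{2d}\Big)^j\frac{t^j}{j!}\le\Big(\frac et\Big)^j .
\]
Outside the first event, an infection path that leaves $B_{t^4}$ by time $t$ provides such a sequence. The two bounds add up to less than $e^{-t}$ for large $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Condition on the trajectories. By Lemma~\ref{lem:speed} with $\delta=0$, all infection paths from the origin on $[0,t]$ lie in a finite box that depends only on the trajectories. Finitely many jumps involve this box during $[0,t]$. So there are finitely many maximal subintervals of $[0,t]$ during which a given site of the box holds exactly one particle. Almost surely they all have positive length.

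A path can enter or leave a site only when the occupation of that site changes. Hence a path on $[0,t]$ that meets one of these intervals runs through all of it. Survival until time $t$ is therefore determined by which of the intervals are free of marks. These events are independent, and for an interval of length $l$ the probability is $e^{-\delta l}$, which is continuous in $\delta\in[0,\infty]$. Dominated convergence completes the proof.
\end{proof}

\end{document}
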